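# Regularity, syzygies and powers of ideals on toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective toric variety. We determine the asymptotic behaviour of the multigraded regularity of the powers of an ideal $I$ in the Cox ring of $X$. Up to a bounded error, $\operatorname{reg}I^n$ is the $n$-th dilate of a rational polyhedron, and for large $n$ it is given by an exact quasi-linear formula. This extends the theorem of Cutkosky–Herzog–Trung and Kodiyalam. We also extend the regularity criteria of Eisenbud–Goto and Bayer–Stillman to $X$, give a finite algorithm for the whole regularity region, and characterize the modules whose regularity lies in a translate of the nef cone. Finally, we show that Horrocks' splitting criterion fails on every $X$ other than projective space, which answers a question of Eisenbud, Erman and Schreyer.

## 1. Introduction

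Let $X$ be a smooth projective toric variety of positive dimension over an algebraically closed field $k$. Its Cox ring $S$ is graded by $G=\operatorname{Pic}X$ and has irrelevant ideal $B$. Let $\mathrm{Nef}\subset G_{\mathbb R}$ be the nef cone, and let $c_1,\dots,c_r$ be the minimal generators of the monoid $\mathcal N=\mathrm{Nef}\cap G$. We order $G$ by $\mathcal N$. Put
$$R_0=\bigcup_j(c_j+\mathcal N),\qquad R_i=\bigcup_{\lambda\in\mathbb N^r,\ |\lambda|=i-1}\Big(-\sum_j\lambda_jc_j+\mathcal N\Big)\quad(i\ge1).$$
The Maclagan–Smith regularity [MS] of a graded $S$-module $M$ is
$$\operatorname{reg}M=\{d\in G:\ H^i_B(M)_e=0\text{ for all }i\ge0\text{ and }e\in d+R_i\}.$$

### Previous results

*Syzygies.* On $\mathbb P^n$, regularity can be read from Betti numbers [EG] or from general hyperplane sections [BS]. On toric varieties, Betti numbers give bounds for it [MS, BC]. More is known on products of projective spaces:

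- Chardin and Holanda [CH] match the supports of Tor and of local cohomology, after taking the union over homological degrees and adding $-\mathcal N$.
- Bruce, Cranton Heller and Sayrafi [BCS1] test whether a given $d$ lies in $\operatorname{reg}M$ by resolving $M_{\ge d}$, when $H^0_B(M)=0$. They also show that the Betti numbers over $S$ do not determine $\operatorname{reg}M$.
- A Bayer–Stillman criterion for a partial bigraded regularity is proved in [BBCT].

The introduction of [BCSS] records that no finite algorithm for multigraded regularity is known. The region can have infinitely many minimal elements. It lies in a translate of $\mathrm{Nef}$ when $M$ is faithful [BCS2], and that paper asks for a characterization of the modules with this property.

*Powers.* On projective space, $\operatorname{reg}I^n$ is eventually linear in $n$ [CHT, K]. Multigraded analogues are known for invariants defined by Betti numbers [HS, BCH]. For the regularity region, the best result is [BCS2, Theorem 4.1]:
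$$nq_1+a+\operatorname{reg}S\ \subseteq\ \operatorname{reg}I^n\ \subseteq\ nq_2+\mathcal N.$$
Here $q_1$ and $q_2$ bound the degrees of the generators of $I$ from above and below. These bounds drift apart linearly unless $I$ is generated in one degree. For powers of ideal *sheaves*, the rescaled regions converge to the Seshadri region [BCSS]. That is a different limit, and it need not be a rational polyhedron.

*Splitting.* Eisenbud, Erman and Schreyer [EES, Question 7.1] asked whether a vector bundle on a product of projective spaces must split if it has the cohomology table of a sum of line bundles. This is Horrocks' theorem on $\mathbb P^n$. It is known on products, and on toric varieties, when the line bundles are suitably totally ordered [EES, Sa].

### New results

For a nonzero homogeneous ideal $I$, let $P(I)\subset G_{\mathbb R}$ be the closure of
$$\{d/n:\ n\ge1,\ (I^n)_d\text{ generates the sheaf }\widetilde{I^n}\}.$$
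For $V\subset G$, write $j*V=V+\dots+V$ with $j$ summands.

**Theorem A.** *The set $P=P(I)$ is a rational polyhedron with recession cone $\mathrm{Nef}$. Moreover:*

*(a) There is $a\in G$ such that $(nP+a)\cap G\subseteq\operatorname{reg}I^n\subseteq nP$ for all $n\ge1$.*

*(b) There is an integer $p\geq1$ such that the vertex set $V$ of $pP$ lies in $G$, and there are finitely many triples $(b_\alpha,n_\alpha,V_\alpha)$, with $b_\alpha\in G$, $n_\alpha\in\mathbb Z$ and $\emptyset\ne V_\alpha\subseteq V$, such that for all $n\gg0$*
$$\operatorname{reg}I^n=\bigcup_{\alpha:\ n_\alpha\equiv n\ (\mathrm{mod}\ p)}\Big(b_\alpha+\tfrac{n-n_\alpha}{p}*V_\alpha+\mathcal N\Big).$$

*(c) Let $P^{\mathrm b}$ be the union of the bounded faces of $P$. The set of minimal elements of $\operatorname{reg}I^n$ stays at bounded Hausdorff distance from $nP^{\mathrm b}$. Its cardinality is eventually a quasi-polynomial in $n$, of exact order $n^{\dim P^{\mathrm b}}$.*

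Section 5 proves this for more general families of modules. Section 6 shows that arbitrarily large periods $p$ are needed, even for reduced points in $\mathbb P^1\times\mathbb P^1$.

For the next theorem, fix $h\in G$ such that every $h-c_j$ is nef, for example $h=\sum c_j$. Such an $h$ is ample. Choose $g_1,\dots,g_m\in S_h$ with no common zero on $X$. Let $T=k[z_1,\dots,z_m]$, with $\deg z_j=h$, act on $S$-modules through $z_j\mapsto g_j$. Put
$$Q_i(M)=0:_{M/(g_1,\dots,g_i)M}g_{i+1}\quad(0\le i<m),\qquad Q_m(M)=M/(g)M.$$

**Theorem B.** *For every graded $S$-module $M$ and every $d\in G$, the following are equivalent:*

1. *$d\in\operatorname{reg}M$.*
2. *$\operatorname{Tor}^T_j(M,k)$ vanishes in the degrees $d+mh+R_{m-j}$, for $0\le j\le m$.*

*Suppose that every $Q_i(M)$ is $B$-torsion, as holds when $M$ is finitely generated and the $g_j$ are general. Then these conditions are also equivalent to:*

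3. *$Q_i(M)$ vanishes in the degrees $d+ih+R_i$, for $0\le i\le m$.*

Thus the Betti numbers over $T$ determine the entire region. On $\mathbb P^n$ with $h=1$, conditions (2) and (3) are those of Eisenbud–Goto and Bayer–Stillman.

A subset of a lattice is *semilinear* if it is a finite union of translates of finitely generated submonoids. Call $(M_n)_{n\in\mathbb Z^s}$ a *Noetherian family* if $\bigoplus M_n$ is a finitely generated graded module over a finitely generated $G\times\mathbb Z^s$-graded $S$-algebra. Examples are $I_1^{n_1}\cdots I_s^{n_s}M$, $I^nM/I^{n+1}M$ and $\operatorname{Sym}^nM$, for $M$ finitely generated.

**Theorem C.** *Let $M$ be a finitely generated graded $S$-module.*

*(a) The region $\operatorname{reg}M$ is semilinear. A finite algorithm computes it from a presentation of $M$ over a computable field.*

*(b) The set $\{(d,n):d\in\operatorname{reg}M_n\}$ is semilinear for every Noetherian family, and also for $M_n=M/I^nM$.*

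*(c) The region $\operatorname{reg}M$ lies in a translate of $\mathrm{Nef}$ if and only if no nef, non-ample class $c$ satisfies $S_c\subseteq\sqrt{B+\operatorname{ann}M}$.*

By Dickson's lemma, (c) also characterizes when $\operatorname{reg}M$ is a finite union of translates of $\mathcal N$. Part (a) covers ideal sheaves, since $\widetilde I$ has the regularity of the module $I:B^\infty$.

**Theorem D.** *Suppose that $X$ is not a projective space. Then there are vector bundles $\mathcal E$ and $\mathcal L$ on $X$ such that $\mathcal L$ is a direct sum of line bundles, $\mathcal E$ is not, and $h^i(\mathcal E(d))=h^i(\mathcal L(d))$ for all $i$ and all $d\in G$.*

### Standard facts

We use the following facts from [CLS, MS]. Nef classes are base point free, and $\sqrt{(S_h)}=B$ for ample $h$. We have $\widetilde M=0$ if and only if $M$ is $B$-torsion. There is an exact sequence
$$0\to H^0_B(M)_d\to M_d\to H^0(X,\widetilde M(d))\to H^1_B(M)_d\to0,$$
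and $H^i_B(M)_d=H^{i-1}(X,\widetilde M(d))$ for $i\ge2$. In particular $H^i_B=0$ for $i>\dim X+1$.

Finally, if $M$ is finitely generated and $d\in\operatorname{reg}M$, then $M_d$ generates $\widetilde M$. This is the multigraded form of Mumford's theorem [MS, Theorem 5.4 and Lemma 6.8].

## 2. Proof of Theorem B

Call a sequence $E=(E_i)_{i\ge0}$ of subsets of $G$ *admissible* if
$$E_i+h\subseteq E_i\quad\text{and}\quad E_{i+1}+h\subseteq E_i\qquad\text{for all }i.$$
Say that $M$ is *$E$-regular* if $H^i_B(M)$ vanishes on $E_i$ for all $i$. By the choice of $h$, the sequence $E_i=d+R_i$ is admissible. We prove the theorem with $d+R_i$ replaced by any admissible $E_i$.

Since $\sqrt{(g)}=B$, we have $H^i_B(M)=H^i_{(z)}(M)$. Let $K^\bullet(g;M)$ be the Koszul complex $M\to M(h)^m\to\dots\to M(mh)$. Its cohomology is
$$H^i(g;M)_e=\operatorname{Tor}^T_{m-i}(M,k)_{e+mh}.$$
So condition (2) says that $H^i(g;M)$ vanishes on $E_i$ for all $i$.

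**(1) ⇒ (2).** Koszul cohomology is killed by $(g)$. The Koszul–Čech double complex therefore gives a spectral sequence
$$K^j(g;H^{l}_B(M))\Rightarrow H^{j+l}(g;M).$$
The terms contributing to $H^i(g;M)_e$ are sums of copies of $H^{i-j}_B(M)_{e+jh}$ with $0\le j\le i$. If $e\in E_i$, then $e+jh\in E_{i-j}$, so these terms vanish.

**(2) ⇒ (1).** The Čech complex of $T$ on $z$ is a flat resolution of $W=H^m_{(z)}(T)$. Hence $H^i_B(M)=\operatorname{Tor}^T_{m-i}(M,W)$. The module $W$ is spanned by inverse monomials. It has an exhaustive increasing filtration whose quotients are sums of copies of $k$ placed in degrees $-(m+j)h$, for $j\ge0$.

Consequently $H^i_B(M)_e=0$ as soon as $H^i(g;M)_{e+jh}=0$ for all $j\ge0$. This holds for $e\in E_i$, since $E_i+h\subseteq E_i$.

**(1) ⇔ (3).** Put $E'_i=E_{i+1}+h$. This sequence is again admissible. We claim that $M$ is $E$-regular if and only if $Q_0(M)$ vanishes on $E_0$ and $M/g_1M$ is $E'$-regular.

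Since $Q_0(M)\subseteq H^0_B(M)$, for $i\geq0$ there are exact sequences
$$H^i_B(M)_{e+h}\to H^i_B(M/g_1M)_{e+h}\to H^{i+1}_B(M)_e\xrightarrow{g_1}H^{i+1}_B(M)_{e+h}.$$
Taking $e\in E_{i+1}$ proves the forward implication. Conversely, the two conditions make $g_1$ injective on $H^i_B(M)_e$ for all $i\ge0$ and $e\in E_i$. Since $g_1$ acts locally nilpotently and $E_i+h\subseteq E_i$, these groups vanish. This proves the claim.

Apply the claim $m$ times. The last module, $Q_m(M)$, is $B$-torsion, so the condition on it is that it vanish on $E_m+mh$. This gives (3).

Finally, let $M$ be finitely generated. A general $g_{i+1}$ avoids the associated primes of $M/(g_1,\dots,g_i)M$ that do not contain $B$. So $Q_i(M)$ is $B$-torsion for general forms. ∎

Taking $E_i=d+\mathcal N$ for all $i$ gives
$$\bigcup_i\operatorname{Supp}_GH^i_B(M)-\mathcal N=\bigcup_j\operatorname{Supp}_G\operatorname{Tor}_j^T(M,k)-mh-\mathcal N,$$
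where $\operatorname{Supp}_G$ is the set of degrees in which a module is nonzero. This is a correspondence of the type found in [CH], valid for $B$ itself on every $X$.

## 3. Proof of Theorem C(a) and (b)

The semilinear sets are exactly the sets definable in Presburger arithmetic, the first-order theory of $(\mathbb Z,+,\le)$. The translation from a formula to a semilinear description is effective [GS]. For other uses of this theory in multigraded algebra, see [DMMOW].

Let $H$ be a finitely generated graded module over a polynomial ring graded by a lattice. A Gröbner basis for a presentation of $H$ gives a homogeneous $k$-basis of standard monomials. These monomials are described by finitely many non-divisibility conditions, and their degrees depend affinely on their exponents. So the set of degrees in which $H$ is nonzero has a computable Presburger formula.

Take $g$ to be the monomials of degree $h$. For a Noetherian family, the module $\bigoplus_nH^i(g;M_n)$ is finitely generated. Hence
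$$\Sigma_i=\{(e,n):H^i(g;M_n)_e\ne0\}$$
is definable. The sets $R_i$ are definable too. By Theorem B,
$$d\in\operatorname{reg}M_n\iff (d+\rho,n)\notin\Sigma_i\ \text{ for all }0\le i\le m\text{ and }\rho\in R_i.$$
This is a Presburger formula, and each step in constructing it is effective. This proves (a), and it proves (b) for Noetherian families.

For $M/I^nM$, it again suffices to show that $\Sigma_i$ is definable. Let $F_n$ be the image of $H^i(g;I^nM)$ in $F_0=H^i(g;M)$. Let $U_n$ be the kernel of $H^{i+1}(g;I^nM)\to H^{i+1}(g;M)$. There is an exact sequence
$$0\to F_0/F_n\to H^i(g;M/I^nM)\to U_n\to0.$$
Both $\bigoplus U_n$ and $\bigoplus F_n/F_{n+1}$ are finitely generated over the Rees algebra of $I$. Moreover, $(F_0/F_n)_e\ne0$ if and only if $(F_j/F_{j+1})_e\ne0$ for some $0\le j<n$. So $\Sigma_i$ is definable. ∎

## 4. Base point free directions

The next lemma is a cohomological form of Zariski's finite generation argument for base point free linear systems [Z]. For $u\in\mathbb N^e$, write $u\cdot v=\sum u_jv_j$ and $\min(u,t)=(\min(u_j,t))_j$.

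**Lemma 4.1.** *Let $M$ be finitely generated, and let $\chi,v_1,\dots,v_e\in G$. Assume that each $S_{v_j}$ has no common zero on $\operatorname{Supp}\widetilde M$. Let $i\ge1$, or let $i=0$ and all $v_j$ be nef. Put $L_u=H^i_B(M)_{\chi+u\cdot v}$ for $u\in\mathbb N^e$. Then, for all sufficiently large $t$:*

*(a) Whether $L_u=0$ depends only on $\min(u,t)$.*

*(b) If $S_{v_j}\subseteq\sqrt{B+\operatorname{ann}M}$, then $L_u=0$ whenever $u_j\ge t$.*

*Proof.* We first show that $L=\bigoplus_uL_u$ is finitely generated over the standard $\mathbb N^e$-graded polynomial ring $D=\bigotimes_j\operatorname{Sym}S_{v_j}$.

Let $Y$ be the scheme-theoretic support of $\widetilde M$. If $Y\neq\emptyset$, the spaces $S_{v_j}$ define a proper morphism $\varphi:Y\to\Pi=\prod_j\mathbb P(S_{v_j})$. For any coherent sheaf $\mathcal G$ on $\Pi$, the $D$-module $\bigoplus_{u\in\mathbb N^e}H^l(\Pi,\mathcal G(u))$ is finitely generated. For line bundles this follows from the Künneth formula. In general, write $\mathcal G$ as a quotient of a sum of line bundles and use descending induction on $l$.

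Apply this to the higher direct images of $\widetilde M(\chi)$ under $\varphi$. The projection formula and the Leray spectral sequence show that
$$\bigoplus_{u\in\mathbb N^e}H^l(X,\widetilde M(\chi+u\cdot v))$$
is finitely generated for every $l$. This is also true, trivially, when $Y=\emptyset$. For $i\ge1$, the module $L$ is a quotient of this one with $l=i-1$.

For $i=0$, the module $L$ is a subquotient of a finite sum of modules $\bigoplus_uS_{\chi'+u\cdot v}$. These are finitely generated by the case $M=S$, $l=0$, which applies because the $v_j$ are nef.

Now take a graded prime filtration of $L$. A factor $(D/\mathfrak p)(-b)$ is nonzero exactly in the degrees $b+\mathbb N^J$, where $J=\{j:S_{v_j}\not\subseteq\mathfrak p\}$. So (a) holds once $t$ exceeds all coordinates of all the shifts $b$.

In case (b), the elements of $S_{v_j}$ act locally nilpotently on $L$. Hence $j$ lies in none of the sets $J$, and (b) follows. ∎

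Each $R_i$ is a finite union of translates of $\mathcal N$. Applying part (b) to the list $(c,c_1,\dots,c_r)$ therefore gives the following.

**Corollary 4.2.** *If $M$ is finitely generated, $c$ is nef and $S_c\subseteq\sqrt{B+\operatorname{ann}M}$, then for each $d\in G$ we have $d+tc\in\operatorname{reg}M$ for $t\gg0$.*

Taking $c=h$ shows that $\operatorname{reg}M\neq\emptyset$.

**Proof of Theorem C(c).** Suppose that a nef, non-ample class $c$ satisfies $S_c\subseteq\sqrt{B+\operatorname{ann}M}$. Choose a nonzero linear form $\ell$ that is nonnegative on $\mathrm{Nef}$ and vanishes at $c$. By Corollary 4.2, $\ell$ is unbounded below on $\operatorname{reg}M$. So $\operatorname{reg}M$ lies in no translate of $\mathrm{Nef}$.

Conversely, suppose that there is no such class. Let $\ell$ be an inner normal of a facet of $\mathrm{Nef}$, and let $c$ be a lattice point in the relative interior of that facet. Some $f\in S_c$ lies outside
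$$\sqrt{B+\operatorname{ann}M}=\sqrt{\operatorname{ann}(M/(g)M)}.$$
So there is a homogeneous $\mu\in M/(g)M=\operatorname{Tor}_0^T(M,k)$ with $f^j\mu\ne0$ for all $j$.

If $\ell(d)\le\ell(\deg\mu-mh)$, then for large $j$
$$\deg(f^j\mu)\in d+mh+\mathcal N\subseteq d+mh+R_m.$$
By Theorem B, such a $d$ is not in $\operatorname{reg}M$. Thus every inner facet normal is bounded below on $\operatorname{reg}M$, which therefore lies in a translate of $\mathrm{Nef}$. ∎

## 5. Powers

For $\xi\in X$, let $\omega(\xi)\subset G_{\mathbb R}$ be the cone spanned by the degrees of the variables that do not vanish at $\xi$. This is the orbit cone of geometric invariant theory. A class lies in $\omega(\xi)$ if and only if some positive multiple of it has a section that does not vanish at $\xi$.

For a nonempty closed set $Y\subseteq X$, put
$$\Lambda(Y)=\bigcap_{\xi\in Y}\omega(\xi).$$
Only finitely many sets of variables occur. So $\Lambda(Y)$ is a pointed rational polyhedral cone, and each of its lattice points has a positive multiple with no base point on $Y$. It contains $\Lambda(X)=\mathrm{Nef}$, so it is full-dimensional.

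**Theorem 5.1.** *Let $A=S[y_1,\dots,y_s]$, with $\deg y_j=(\delta_j,1)\in G\times\mathbb Z$. Let $\mathcal M=\bigoplus_nM_n$ be a finitely generated graded $A$-module. Suppose that $M_n$ is faithful and $H^0_B(M_n)=0$ for $n\gg0$. Then there are a rational polyhedron $P$ with recession cone $\mathrm{Nef}$ and a class $a\in G$ such that*
$$(nP+a)\cap G\subseteq\operatorname{reg}M_n\subseteq nP-a\qquad\text{for }n\gg0.$$
*Statements (b) and (c) of Theorem A hold for $\operatorname{reg}M_n$ with $n\gg0$.*

This applies to $I^nM$ for any nonzero finitely generated torsion-free $M$, and to the integral closures $\overline{I^n}$.

*Proof.* After adding a variable that acts as zero, we may assume $s\ge2$. Then $A$ is the Cox ring of a toric projective bundle $\pi:X'\to X$ [CLS, §7.3]. The variety $X'$ is smooth and projective, with Picard group $G'=G\times\mathbb Z$ and irrelevant ideal $B'=B\cdot(y)$.

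By Serre vanishing over $S$, the modules $H^i_{(y)}(\mathcal M)$ vanish in all degrees $(d,n)$ with $n\gg0$, uniformly in $d$. The same holds for $H^i_{B+(y)}(\mathcal M)$, by the spectral sequence $H^j_BH^l_{(y)}\Rightarrow H^{j+l}_{B+(y)}$. The Mayer–Vietoris sequence now gives $n_0\ge1$ such that
$$H^i_B(M_n)_d=H^i_{B'}(\mathcal M)_{(d,n)}\qquad\text{for all }i,\ d\text{ and }n\ge n_0.\tag{1}$$
Let $e_1,e_2,\dots$ be finitely many homogeneous generators of $\mathcal M$. Enlarge $n_0$ so that it bounds their $\mathbb Z$-degrees and so that the hypotheses on $M_n$ hold for $n\ge n_0$.

Let $Y\subseteq X'$ be the support of $\widetilde{\mathcal M}$. Faithfulness gives $\pi(Y)=X$. Put
$$\Lambda=\Lambda(Y)\subset G_{\mathbb R}\times\mathbb R_{\ge0},\qquad P=\{d:(d,1)\in\Lambda\}.$$
For $\eta\in X'$, we have $(d,0)\in\omega(\eta)$ if and only if $d\in\omega(\pi(\eta))$. So the slice of $\Lambda$ at height $0$ is $\mathrm{Nef}$. Hence $P$ is a rational polyhedron with recession cone $\mathrm{Nef}$.

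Choose $p\ge1$ such that, for every vertex $v$ of $pP$, the class $(v,p)$ is integral and has no base point on $Y$. Let $V$ be this set of vertices. The list
$$w=\big((v,p)_{v\in V},\ (c_1,0),\dots,(c_r,0)\big)$$
spans $\Lambda$, and its members have no base points on $Y$. Let $e$ be its length, and let $\mathbb Nw$ be the monoid it generates. The lattice points of any lattice translate of $\Lambda$ form finitely many translates of $\mathbb Nw$.

Call $\chi\in G'$ *good* if $H^i_{B'}(\mathcal M)$ vanishes on $\chi+(R_i\times0)$ for $1\le i\le\dim X+1$. By (1), for $n\ge n_0$ the class $(d,n)$ is good if and only if $d\in\operatorname{reg}M_n$.

**Step 1: the outer bound.** Suppose that $n$ is at least the $\mathbb Z$-degree of every $e_l$, and that $(M_n)_d$ generates $\widetilde{M_n}$. The latter holds if $d\in\operatorname{reg}M_n$.

Let $\eta\in Y$ be a closed point, and lift it to a closed point $q\in\operatorname{Spec}A\setminus V(B')$. The fibre $\mathcal M\otimes k(q)$ is nonzero. Some $y_j$ is nonzero at $q$, so the image of $M_n$ spans this fibre. Some element of $B$ is nonzero at $q$, and $M_n/S(M_n)_d$ is $B$-torsion. Hence the image of $(M_n)_d$ also spans the fibre.

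Therefore some element $\mu e_l$ of degree $(d,n)$, with $\mu$ a monomial, has nonzero image. Then $\mu(q)\ne0$, so
$$(d,n)\in\deg e_l+\omega(\eta).$$
Choose $\chi_0\in G'$ such that every $\deg e_l$ lies in $\chi_0+\Lambda$. Then $(d,n)\in\chi_0+\omega(\eta)$ for every $\eta\in Y$. That is,
$$(d,n)\in\chi_0+\Lambda.\tag{2}$$

**Step 2: the inner bound.** Let $w_0$ be an ample class on $X'$. Write $\Lambda\cap G'$ as a finite union of sets $\chi+\mathbb Nw$. Apply Lemma 4.1(b) on $X'$ to the list $(w_0,w)$ and each such $\chi$. For large $t$, it shows that $H^i_{B'}(\mathcal M)$ vanishes on $tw_0+\Lambda$ for all $i\geq1$.

The finitely many sets $R_i\times0$ with $i\le\dim X+1$ lie in a translate of $\Lambda$. So there is $\chi_1\in G'$ such that every lattice point of $\chi_1+\Lambda$ is good.

Write $P=\{d:\ell_j(d)\ge\beta_j\text{ for all }j\}$ with each $\ell_j\ne0$. Each $\ell_j$ is nonnegative on $\mathrm{Nef}$, hence positive at $h$. For large $n$, the slice at height $n$ of a fixed translate of $\Lambda$ is defined by inequalities $\ell_j(d)\ge n\beta_j+\gamma_j$, with $\gamma_j$ independent of $n$. Both inclusions of the theorem follow, with $a$ a large multiple of $h$.

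**Step 3: the exact formula.** Write $(\chi_0+\Lambda)\cap G'=\Phi+\mathbb Nw$ with $\Phi$ finite. Each $R_i$ is a finite union of sets $\rho+\mathcal N$. Apply Lemma 4.1(a) to the list $w$ and the finitely many classes $\phi+(\rho,0)$, for $\phi\in\Phi$ and $1\le i\le\dim X+1$. Use one value of $t$ for all of them.

The list $w$ contains the generators of $\mathcal N\times0$, and $\min(u+u',t)$ is determined by $\min(u,t)$ and $u'$. We obtain:
$$\text{for }\phi\in\Phi\text{ and }u\in\mathbb N^e,\text{ whether }\phi+u\cdot w\text{ is good depends only on }\phi\text{ and }\min(u,t).\tag{3}$$
So, for each $\phi$, the corresponding $u$ form a finite union of sets $b+\mathbb N^J$. Goodness is also preserved by adding $\mathcal N\times0$. Hence the good classes in $\chi_0+\Lambda$ form a finite union of sets
$$(b_\alpha,n_\alpha)+\sum_{v\in V_\alpha}\mathbb N(v,p)+(\mathcal N\times0),\qquad V_\alpha\subseteq V.$$
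By (2), the slice of this union at height $n\ge n_0$ is all of $\operatorname{reg}M_n$. Once $n$ exceeds every $n_\alpha$, the sets with $V_\alpha=\emptyset$ contribute nothing. The slice is then the one stated in Theorem A(b).

**Step 4: minimal elements.** Let $J\subseteq V$ be a nonempty set contained in no bounded face of $pP$. Its barycentre lies in the relative interior of an unbounded face. The recession cone of that face is a nonzero face of $\mathrm{Nef}$, so it contains some $c_j$. Hence
$$\sum_{v\in J}(v,p)-\varepsilon(c_j,0)\in\Lambda$$
for small rational $\varepsilon>0$. Clearing denominators gives a relation
$$K\sum_{v\in J}(v,p)=u^J\cdot w,\tag{4}$$
where $u^J\in\mathbb N^e$ has a positive coefficient on $(c_j,0)$. We may use the same $K\geq1$ for all such $J$.

Let $n\gg0$, let $d$ be minimal in $\operatorname{reg}M_n$, and write $(d,n)=\phi+u\cdot w$. In every such expression, the coefficient of each $(c_j,0)$ is at most $t$. Otherwise (3) would give $d-c_j\in\operatorname{reg}M_n$.

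It follows that $J=\{v\in V:u_v\ge(t+1)K\}$ lies in a bounded face. If it did not, substituting (4) a total of $t+1$ times would produce a coefficient larger than $t$ on some $(c_j,0)$. All coefficients outside $J$ are bounded, so $d$ is at bounded distance from $nP^{\mathrm b}$.

Conversely, let $F$ be a bounded face of $P$ and let $z\in nF$. Choose a linear form $\ell$ whose minimum on $P$ is attained exactly on $F$. It is positive on $\mathrm{Nef}\setminus\{0\}$. There is a lattice point $d\in z+a+\mathrm{Nef}$ at bounded distance from $z$, and $d\in\operatorname{reg}M_n$ by the inner bound.

By the outer bound, $\ell\geq\ell(z)-\ell(a)$ on $\operatorname{reg}M_n$. So $d$ dominates a minimal element $d'$, and $\ell(d-d')$ is bounded. Since $d-d'\in\mathrm{Nef}$, the vector $d-d'$ is bounded too.

This proves the statement on Hausdorff distance. The minimal elements are lattice points, so their number has exact order $n^{\dim P^{\mathrm b}}$. By Step 3, the pairs $(d,n)$ with $n\ge n_0$ and $d$ minimal form a Presburger set. The counting function of such a set is eventually a quasi-polynomial [W]. ∎

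**Proof of Theorem A.** Apply Theorem 5.1 to the Rees algebra $\mathcal M=\bigoplus I^n$, with the $y_j$ mapping to homogeneous generators of $I$. This module is generated in degree $0$, so Step 1 holds with $\chi_0=0$ for all $n\ge1$:
$$\operatorname{reg}I^n\subseteq\{d:(I^n)_d\text{ generates }\widetilde{I^n}\}\subseteq nP.$$
Together with the inner bound, this shows that $P=P(I)$.

For each of the finitely many small $n$, the set $nP$ lies in a translate of $\mathrm{Nef}$, and $\operatorname{reg}I^n$ is nonempty and stable under adding $\mathcal N$. So the inner bound holds for all $n\ge1$ after enlarging $a$. ∎

Here $Y$ is the blowup of $X$ along $\widetilde I$, and the proof gives the finite description
$$P(I)=\bigcap_{\eta\in Y}\Big(\operatorname{conv}\{\delta_j:y_j(\eta)\ne0\}+\omega(\pi(\eta))\Big).$$
On projective space this is a half-line $[\delta,\infty)$, where $\delta$ is one of the $\delta_j$. The class $(\delta,1)$ has no base point on $Y$, so we may take $p=1$. Theorem A(b) then reduces to the linearity theorem of [CHT, K].

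## 6. The period is unbounded

**Proposition 6.1.** *For each $q\ge2$ there is a set of $3q+1$ reduced points in $\mathbb P^1_{\mathbb C}\times\mathbb P^1_{\mathbb C}$ whose saturated ideal $I$ has*
$$P(I)=\{(d_1,d_2):\ d_1\ge q+1,\ d_2\ge1,\ d_1+qd_2\ge3q\}.$$

The vertices are $(2q,1)$ and $(q+1,2-\frac1q)$. So the period in Theorem A(b) must be divisible by $q$, and the number of minimal elements of $\operatorname{reg}I^n$ grows linearly.

*Proof.* Use affine coordinates $x,y$, and let $C$ be the closure of the curve $y=x^q$. Let $Z$ consist of the point $(0,1)$ and the $3q$ points of $C$ with $y\in\{1,2,3\}$. Let $I$ be its ideal.

The curves $y=1$, $x=0$ and $C$ contain $q+1$, $1$ and $3q$ points of $Z$. The class $(d_1,d_2)$ has degrees $d_1$, $d_2$ and $d_1+qd_2$ on them. If $(I^n)_d$ generates $\widetilde{I^n}$, then for each of these curves it contains a form that does not vanish identically there. Counting zeros gives the three inequalities for $d/n$.

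For the reverse inclusion, consider the homogenizations of these elements of $I$:

| form | degree |
|---|---|
| $F_1=x(y-x^q)$ | $(q+1,1)$ |
| $F_2=(y-1)(x^q-2)(x^q-3)$ | $(2q,1)$ |
| $F_3=(y-1)(y-2)(y-3)$ | $(0,3)$ |
| $F_4=(y-1)(y-x^q)$ | $(q,2)$ |

At each point of $Z$, both pairs $(F_1,F_2)$ and $(F_1,F_3)$ generate the maximal ideal. On $C\setminus Z$, the forms $F_2$ and $F_3$ do not vanish. At the points of the line $x=0$ outside $C\cup Z$, the forms $F_2$ and $F_4$ do not vanish. At all remaining points, $F_1$ does not vanish.

So at each point $\eta$ of the blowup, the pulled-back ideal is generated either by $F_1$, or by each of $F_2$ and $F_3$, or by each of $F_2$ and $F_4$. If $F_j$ generates it, then $(\deg F_j,1)\in\omega(\eta)$.

Both proposed vertices dominate $\deg F_1$. Both lie on the segment from $\deg F_2$ to $\deg F_4$, which is contained in the segment from $\deg F_2$ to $\deg F_3$. Hence both vertices lie in $P(I)$. ∎

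## 7. Proof of Theorem D

Write $S=k[x_1,\dots,x_\nu]$, and let $\kappa$ be the height of $B$. Then $2\le\kappa<\nu$, because $X$ is not a projective space. Let $K_\bullet$ be the Koszul resolution of $k$ over $S$. Define its syzygy modules by $Z_0=k$ and the exact sequences
$$0\to Z_{a+1}\to K_a\to Z_a\to0.$$
Abbreviate $H^j=H^j_B$. We claim that
$$0\to H^j(Z_{\kappa+1})\to H^j(K_\kappa)\to H^j(Z_\kappa)\to0\tag{5}$$
is exact for every $j$. By the long exact sequence, it suffices to prove that the last map is surjective for every $j$.

We use the fine $\mathbb Z^\nu$-grading. The Čech complex on the monomial generators of $B$ shows that
$$x_i:H^j(S)_\beta\to H^j(S)_{\beta+\mathbf e_i}\ \text{ is bijective unless }\beta_i=-1.\tag{6}$$
This is a standard property of local cohomology with monomial support; see [Mu].

**Degrees $\alpha\ne0$.** Choose $i$ with $\alpha_i\ne0$. The complex $H^j(K_\bullet)_\alpha=(K_\bullet\otimes H^j(S))_\alpha$ is the mapping cone of a map given by multiplication by $x_i$. That map is an isomorphism by (6), so the complex is exact.

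We prove by induction on $a$ that $H^j(K_a)_\alpha\to H^j(Z_a)_\alpha$ is surjective for all $j$. For $a=0$ the target is zero. If the statement holds for $a$, then $H^j(Z_{a+1})_\alpha$ injects into the cycles of $H^j(K_\bullet)_\alpha$ in position $a$. These cycles are boundaries. So $H^j(K_{a+1})_\alpha$ maps onto $H^j(Z_{a+1})_\alpha$, as required.

**Degree $0$.** Let $\sigma$ be a set of fewer than $\kappa$ variables, identified with its indicator vector. The ideal $(\sigma)$ does not contain $B$, so some monomial of $B$ involves no variable of $\sigma$. By (6), all powers of that monomial act injectively on $H^j(S)_{-\sigma}$. Since $H^j(S)$ is $B$-torsion, $H^j(S)_{-\sigma}=0$.

Thus $H^j(K_a)_0=0$ for all $a<\kappa$ and all $j$. The iterated connecting maps
$$H^{j-\kappa}(k)_0\to H^j(Z_\kappa)_0$$
are therefore isomorphisms. So $H^j(Z_\kappa)_0=0$ for $j\neq\kappa$, and $H^\kappa(Z_\kappa)_0$ is spanned by the image of $1\in k$.

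Choose a minimal prime $\mathfrak p$ of $B$ of height $\kappa$. It is generated by variables. The Koszul complex $K'_\bullet\subseteq K_\bullet$ on these variables resolves $S/\mathfrak p$, and its $\kappa$-th syzygy module is $K'_\kappa$. Naturality of connecting maps gives a commutative square
$$\begin{array}{ccc}H^0(S/\mathfrak p)_0&\longrightarrow&H^\kappa(K'_\kappa)_0\\ \downarrow&&\downarrow\\ H^0(k)_0&\xrightarrow{\ \sim\ }&H^\kappa(Z_\kappa)_0.\end{array}$$
The left map is onto, because $S/\mathfrak p$ is $B$-torsion. So the right map is onto. It factors through $H^\kappa(K_\kappa)_0$, which proves (5).

**Conclusion.** Put
$$\mathcal E=\widetilde{Z_\kappa}\oplus\widetilde{Z_{\kappa+1}},\qquad\mathcal L=\widetilde{K_\kappa}.$$
The sheafified Koszul complex is a finite exact complex of vector bundles, so $\mathcal E$ is a vector bundle.

Since $\kappa\ge2$, we have $H^0(K_\kappa)=H^1(K_\kappa)=0$. By (5), the same vanishing holds for $Z_\kappa$ and $Z_{\kappa+1}$. Hence
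$$\bigoplus_{d\in G}H^0(X,\mathcal E(d))=Z_\kappa\oplus Z_{\kappa+1},$$
and this module has the Hilbert function of $K_\kappa$. So $h^0(\mathcal E(d))=h^0(\mathcal L(d))$ for all $d$. For $i\ge1$, the equality $h^i(\mathcal E(d))=h^i(\mathcal L(d))$ follows from (5) with $j=i+1$.

If $\mathcal E$ were a sum of line bundles, then $Z_\kappa\oplus Z_{\kappa+1}$ would be free. But $Z_\kappa$ has projective dimension $\nu-\kappa>0$. ∎

On $\mathbb P^1\times\mathbb P^1$, this gives a non-split bundle of rank $6$ with the cohomology table of $\mathcal O(-2,0)\oplus\mathcal O(-1,-1)^4\oplus\mathcal O(0,-2)$.
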